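# Massively Parallel Dynamic Programming on Trees with Large Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bateni, Behnezhad, Derakhshan, Hajiaghayi and Mirrokni showed that splittable linear-expressible problems on trees, such as minimum bisection and $k$-spanning tree, can be solved in $O(\log n)$ rounds of Massively Parallel Computation (MPC) with $\widetilde O(n^{4/3})$ total space. We give a deterministic algorithm for this class with total space $\widetilde O(n^2/s)$, where $s$ is the memory of a machine. We prove that both this space and the $O(\log n)$ rounds are optimal for algorithms that only add weights and take maxima.

We then go below these bounds by merging polynomially many tables in a constant number of rounds. On trees of diameter $D$ with weights at most $W$, we solve minimum bisection and $k$-spanning tree exactly in $O(\log D+\log W+\log\log n)$ rounds with total space $O(n^2/s)$. With a factor $Wn^{\gamma}$ more space, for any constant $\gamma>0$, the number of rounds is $O(\log D)$. A $(1+\epsilon)$-approximation takes $O(\log D)$ rounds and total space $O(n^{1+\gamma}/\epsilon)$. These results hold for every polynomial $s$.

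## 1 Introduction

Data sets too large for one machine are routinely processed on platforms such as MapReduce and Spark, where the main cost is the number of communication rounds. Dynamic programming is hard to run on these platforms, because each table waits for earlier ones. It is harder still when a single table does not fit on a machine. This happens for the simplest problems with a cardinality constraint, where a subtree stores one value for each possible cardinality.

Bateni et al. [5] studied such problems on trees under the name *linear-expressible*. Their main theorem solves every linear-expressible problem that is *splittable* in $O(\log n)$ rounds, with high probability, on $m\le n^{2/3}$ machines with $\widetilde O(n^{4/3}/m)$ space each. Its two applications are minimum bisection and $k$-spanning tree. In this paper we determine how far that method can go, and we give a different method that goes further.

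**Model.** A word has $O(\log n)$ bits. Each machine stores, sends and receives $O(s)$ words per round, and computes in polynomial time. We assume that $s$ is a power of two and $n^\delta\le s\le n$, for an arbitrary constant $\delta>0$. The *total space* is $s$ times the number of machines.

The input is a rooted tree $T$ with $n$ vertices and diameter $D\geq 2$, given by parent pointers. (An unrooted tree can be rooted in $O(\log D)$ rounds [4].) Weights are integers in $\{0,\dots,W\}$, where $1\le W\le n^{O(1)}$. Sorting, prefix sums, copying and aggregation by key take $O(1)$ rounds and linear total space, deterministically [11, 12]. We use them freely.

### 1.1 Related Work

The closest work is [5]. Its analysis already contains the estimate $n/\sqrt m$ for the load of a merge, so our Theorem 1 is mainly a derandomization and an extension of the range. It also remarks that $n^{4/3}$ is tight in some sense, but gives no proof.

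Several of our tools are known.

- The decomposition uses the critical vertices of Gazit, Miller and Teng [10].
- Writing small costs as exponents is classical [2], as is combining this with rounding [23]. Backurs, Indyk and Schmidt [3] give sequential near-linear approximations for tree sparsity. Elberfeld, Jakoby and Tantau [9] use generating polynomials for tree dynamic programs in logarithmic space.
- Splitting a sequence into a coarse and a fine part is standard in sequential $(\min,+)$-convolution [6, 7, 8]. Counting coarse cells along diagonals appears in [14].
- A constant-round Fourier transform in MPC is given in [15].
- Our lower bounds follow the tradition of communication bounds for semiring algorithms [16, 20] and of lower bounds for monotone and tropical circuits [17, 18, 22]. Some restriction on the algorithm is needed, since general MPC lower bounds would imply new circuit lower bounds [21].

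**Further developments.** Building on [4], Gupta et al. [13] reduced the number of rounds to $O(\log D)$ for dynamic programs whose tables have $O(1)$ words. For that class the bound is optimal under the one-versus-two-cycles conjecture. Their framework does not cover tables of linear size, and we know of no earlier improvement of the main theorem of [5]. In the sequential setting, Alman and Vassilevska Williams [1] recently obtained the first truly subquadratic algorithms for $(\min,+)$-convolution and tree sparsity.

### 1.2 Organization

Section 2 states the results. Section 3 defines the classes of problems, and Section 4 decomposes the tree. Section 5 treats splittable problems and proves the lower bounds. Section 6 proves the main result, and Section 7 gives the approximation scheme. Section 8 applies both to minimum bisection and $k$-spanning tree.

## 2 Main Results & Techniques

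**Splittable problems.** We begin with the full class of [5]. The terms are defined in Section 3.

> **Theorem 1.** Every splittable linear-expressible problem can be solved deterministically in $O(\log n)$ rounds on $\widetilde O((n/s)^2)$ machines with $\widetilde O(s)$ space each, provided that $s\ge n^{2/3}$ or the unifier is a fold.

Thus $m$ machines need $\widetilde O(n/\sqrt m)$ space each. For problems that take minima or maxima, this holds for all $m\le n^{2-\Omega(1)}$.

Call an algorithm *pure* if it only adds weights and takes maxima, in a pattern that does not depend on the weights. The algorithms for $k$-spanning tree given by [5] and by Theorem 1 are pure.

> **Theorem 2.** Let $s\le n^{1-\Omega(1)}$. Consider pure algorithms for $k$-spanning tree with weights in $\{0,1\}$ that use $m$ machines and $R$ rounds and know the tree and $k$ in advance.
>
> (a) On some tree with at most $n$ vertices, $ms^2R=\Omega(n^2)$.
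>
> (b) On some tree with at most $n$ vertices, $R=\Omega(\log n)$ whenever $m\le n^{O(1)}$.

**Monotone problems.** Theorem 2 shows that further progress needs other operations. We use them for *finite-state* problems, and in particular for *monotone* ones. Both applications of [5] are monotone.

> **Theorem 3 (Main Result).** Every monotone problem can be solved exactly and deterministically with either of the following guarantees.
>
> (a) $O((n/s)^2)$ machines and $O\big(\log D+\min\{\log W+\log\log n,\ \log(n/s)\}\big)$ rounds.
>
> (b) $O(Wn^{\gamma}(n/s)^2)$ machines and $O(\log D)$ rounds, for any constant $\gamma>0$.

For every $W$, part (a) is at least as good as the bound of [5] in both space and rounds. If $D$ and $W$ are polylogarithmic, it takes $O(\log\log n)$ rounds instead of $O(\log n)$. Part (b) stays within the space of [5] whenever $mW\le n^{2/3-\Omega(1)}$.

The term $\log D$ is spent only on numbering the tree. If the tree is known in advance, part (b) takes $O(1)$ rounds, in contrast to Theorem 2(b).

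**Proof sketch.** We merge $r=n^{\Omega(1)}$ tables at once. View a table entry as a point (size, cost) and lay a grid over the plane. A monotone table meets few cells, so the nonempty cells of all $r$ tables fit on one machine. The offsets inside a cell are written as exponents of a polynomial. Each machine receives the values of these polynomials at one root of unity and runs the entire $r$-way dynamic program on the cells.

The cells reachable by sums form a two-dimensional region, which is too large to store. However, monotonicity shows that only $r$ cells on each diagonal can contain an optimum. An inverse Fourier transform then recovers the merged table.

**Approximation.** A small relative error removes the need for monotonicity, the factor $W$, and almost all of the extra space.

> **Theorem 4.** Let $n^{-O(1)}\le\epsilon\le1$ and let $\gamma>0$ be a constant. Every finite-state problem can be approximated deterministically within a factor $1+\epsilon$ in $O(\log D)$ rounds with total space $O(n^{1+\gamma}/\epsilon)$, or in $O(\log n)$ rounds with total space $\widetilde O(n/\epsilon)$. The cardinality constraint is met exactly.

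As in [5], these theorems compute optimal values. Appendix A shows how to output a solution as well, using randomization.

**What is not proved.** One would like exact answers for all weights in $O(\log D)$ rounds and near-linear total space. We do not achieve this. Theorem 2 rules it out only for pure algorithms. Achieving it for every $\delta$, with a fixed polynomial bound on local time, would solve tree sparsity sequentially in time $n^{1+\eta}$ for every $\eta>0$, far beyond [1].

## 3 Dynamic Programming Classes

Let $P$ be a connected set of vertices in a rooted binary tree. Its *top* is its highest vertex. A *hole* of $P$ is a vertex outside $P$ whose parent is in $P$. We call $P$ a *cluster* if it has at most one hole.

**Splittability.** We recall the class of [5] in the form used by the proof there. The problem has a dynamic program on a binary tree obtained from $T$ by adding $O(n)$ auxiliary vertices. Every connected set $P$ with $O(1)$ holes has a *summary*, which is a vector of $\widetilde O(|P|)$ words. The summary of one vertex can be computed locally, and the summary of the whole tree contains the answer.

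Suppose that $P_1$ and $P_2$ are disjoint and joined by an edge, and that their summaries are cut into consecutive blocks in any way. A *sub-unifier* maps each pair of blocks $A,A'$ to at most $|A|+|A'|$ items. These items are addressed to distinct entries of the summary of $P_1\cup P_2$. A *unifier* computes each entry from all the items addressed to it. Both run in polynomial time and linear space.

We say that the unifier is a *fold* if it combines its items by an associative and commutative operation, such as $\min$.

**Finite-state problems.** Let $B$ be the binary tree on the vertices of $T$ in which the children of $v$ are its first child and its next sibling in $T$.

**Definition 3.1.** A *finite-state problem* has a set $Q$ of $O(1)$ states. A *run* gives each vertex $v$ of $B$ a state $\sigma(v)\in Q$ and a bit $z(v)$. The vertex pays a cost in $\{0,\dots,W\}\cup\{\infty\}$. This cost is a function, stored at $v$, of $\sigma(v)$, $z(v)$ and the states of the children of $v$ in $B$.

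Let $P$ be connected in $B$, and let $\tau$ assign states to its top and its holes. The *table* $F_P^\tau$ is defined by
$$F_P^\tau(k)=\text{the least total cost paid by } P \text{ in a run on } P \text{ that agrees with } \tau \text{ and has } \sum_{v\in P}z(v)=k .$$
The task is to compute $F_B^\tau(k)$ for all $\tau$ and $k$.

Theorem 4 also covers the maximization version, in which $-\infty$ replaces $\infty$.

**Definition 3.2.** A finite-state problem is *monotone* if, for every cluster $P$ and every $\tau$, the table $F_P^\tau$ is nondecreasing on the set where it is finite.

Adding a fixed multiple of $z(v)$ to every cost does not change which runs of a given size are optimal. A problem may become monotone after such a change, as minimum bisection does.

## 4 Tree Decomposition

**Overview.** We first compute preorder numbers and subtree sizes. After that, each layer of a hierarchy of clusters can be found in $O(1)$ rounds, and the ratio between consecutive layers can be chosen freely.

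### 4.1 Numbering the Tree

**Lemma 4.1.** The preorder numbers and subtree sizes of $T$ and of $B$ can be computed in $O(\log D)$ rounds and $O(n)$ total space.

*Proof.* Let $a_j(v)$ be the ancestor of $v$ at distance $2^j$. Let $S_j(v)$ count the descendants of $v$ at distance less than $2^j$. Then
$$a_{j+1}(v)=a_j(a_j(v)),\qquad S_{j+1}(v)=S_j(v)+\sum_{u:\,a_j(u)=v}S_j(u).$$
Each step takes $O(1)$ rounds, and $O(\log D)$ steps give the subtree sizes of $T$.

Order siblings by index. The preorder number of $v$ exceeds that of its parent by one plus the total size of the subtrees of its earlier siblings. We find these offsets by prefix sums, and add them along paths to the root by the same doubling.

The tree $B$ has the same preorder as $T$. The subtree of $v$ in $B$ consists of the subtrees in $T$ of $v$ and its later siblings, so its size is given by a prefix sum. ∎

### 4.2 Decomposing a Binary Tree

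Consider a numbered binary tree with $n$ vertices and subtree sizes $\mathrm{sz}(v)$. For a power of two $N$, put
$$\phi(v)=\lfloor(\mathrm{sz}(v)-1)/N\rfloor,$$
and put $\phi=0$ for a missing child. Following [10], call $v$ *$N$-critical* if $\phi(v)$ exceeds the value of $\phi$ at both children. The *$N$-pieces* are the individual critical vertices and the components that remain when they are deleted.

**Lemma 4.2.**

1. An $N$-piece that is not a critical vertex is a cluster with at most $N$ vertices.
2. There are $O(n/N+1)$ $N$-pieces.
3. If $N'=\rho N$ for a power of two $\rho\ge2$, then each $N'$-piece is a union of at most $10\rho$ $N$-pieces.
4. The $N$-pieces can be computed in $O(1)$ rounds and $O(n)$ total space.

*Proof.* (1) Let $v$ be the top of the piece. If $\phi(v)=0$, its subtree has at most $N$ vertices and none is critical. Otherwise, move repeatedly to a child with the same value of $\phi$, until reaching a critical vertex $u$. Then $\mathrm{sz}(v)-\mathrm{sz}(u)<N$, so the subtrees hanging off this path contain no critical vertex. The piece is the subtree of $v$ minus the subtree of $u$.

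(2, 3) We claim that a cluster $C$ contains at most $2(|C|/N+1)$ critical vertices. Let $e(v)$ be $\phi(v)$ minus the sum of $\phi$ over the children of $v$. Then $e(v)\ge0$, and telescoping gives $\sum_{v\in C}e(v)\le |C|/N+1$.

A critical vertex either has $e(v)\ge1$ or has two children with $\phi\ge1$. To count the second kind, consider the tree formed by those vertices of $C$ and its hole that have $\phi\ge1$. Each of its leaves, other than the hole, has $e\ge1$. It has fewer branching vertices than leaves. So each kind has at most $|C|/N+1$ members, which proves the claim.

Deleting $c$ vertices from $C$ leaves at most $2c+1$ components. Taking $C$ to be the whole tree gives (2). The function $\phi$ for $N'$ is $\lfloor\phi/\rho\rfloor$, so every $N'$-critical vertex is $N$-critical. Hence the partitions are nested, and an $N'$-piece contains at most $6\rho+7\le10\rho$ $N$-pieces.

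(4) Mark the root, the critical vertices and their children. These are the tops of the pieces. Subtrees are intervals in preorder, so a prefix sum gives each vertex $v$ its number of marked ancestors, counting $v$ itself. The top of the piece of $v$ is the last marked vertex, at or before $v$ in preorder, that has the same number. Sorting finds it. ∎

Let $\bar n$ be the least power of two that is at least $n$. The only $\bar n$-piece is the whole tree. The $1$-pieces are the single vertices.

## 5 Solving Splittable Linear-Expressible Problems

### 5.1 The Algorithm

**Lemma 5.1.** Under the hypotheses of Theorem 1, the summaries of the $2N$-pieces can be computed from those of the $N$-pieces in $O(1)$ rounds on $\widetilde O(n/s+nN/s^2)$ machines. For the tables of a finite-state problem, the bound holds without logarithmic factors.

*Proof.* A $2N$-piece consists of at most 20 $N$-pieces. Join them bottom-up, one edge at a time. Every intermediate set has at most two holes. This gives $O(1)$ stages, each consisting of merges of disjoint sets.

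Consider a merge of summaries of lengths $a$ and $b$. Merges with $a+b\le s$ are packed onto $\widetilde O(n/s)$ machines. In any other merge, cut both summaries into blocks of length $s$, and give each pair of blocks to its own machine. This takes $O((a+b)^2/s^2)$ machines. Since $a+b=\widetilde O(N)$, and these lengths sum to $\widetilde O(n)$ over the stage, we use $\widetilde O(nN/s^2)$ machines.

Each machine runs the sub-unifier, and the items are sorted by address. If the unifier is a fold, we aggregate by address. Otherwise $s\ge n^{2/3}$. An entry then receives $\widetilde O(n^2/s^2)=\widetilde O(s)$ items, so we gather them on one machine and run the unifier.

For tables, the summaries have length $O(|P|)$. A merge consists of $O(1)$ $(\min,+)$-convolutions, and the unifier is $\min$. ∎

*Proof of Theorem 1.* Make the tree binary by replacing each vertex of large degree with a chain of auxiliary vertices. Number the result by doubling, as in Lemma 4.1, in $O(\log n)$ rounds. Then apply Lemma 5.1 for $N=1,2,4,\dots,\bar n/2$. ∎

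### 5.2 Lower Bounds for Pure Algorithms

The $k$-spanning tree problem asks for the largest total edge weight of a connected subgraph with $k$ vertices.

In a *pure algorithm*, each machine begins each round with at most $s$ words. Initially these words are edge weights, which may be replicated. A machine may form any expressions that are maxima of sums of its words, and send them anywhere. The empty sum $0$ and the empty maximum $-\infty$ are allowed. The expressions and their destinations depend only on the tree and on $k$. The output is one of the words present after $R$ rounds.

**The trees.** Take a center with $q\ge3$ paths attached, called *legs*, each with $\ell\ge2$ edges. Number the edges of each leg from the center. Let $K=\lfloor q(\ell+1)/2\rfloor$ and $k=K+1$. Since $K>\ell$, a feasible edge set consists of the first $i_j$ edges of each leg $j$, where $\sum_j i_j=K$.

Call the set *full* if every $i_j\ge1$. Call edge $i_j$ of leg $j$ its *end edge* on that leg. The number $K$ is a most frequent sum of $q$ numbers from $\{1,\dots,\ell\}$. So there are at least $\ell^q/(q\ell)$ full sets.

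**Derivations.** Expand a word $w$ as a maximum of sums of edge weights. Each sum is a multiset of edges. Let $\mathcal F(w)$ be the family of those multisets that have the largest cardinality.

**Claim 5.2.** For the output word, $\mathcal F$ is exactly the family of feasible sets.

*Proof.* The all-ones input shows that the largest cardinality is $K$. Inputs with a single one show that no multiset repeats an edge. If $X\in\mathcal F$, then the optimum on the indicator vector of $X$ is $K$, so $X$ is feasible. If $X$ is feasible, then the output on its indicator vector is $K$, so $X\in\mathcal F$. ∎

Each feasible set therefore has a *derivation*, which is a tree of depth at most $R$. A node is a word $w$ together with a member $X$ of $\mathcal F(w)$. Its children are the terms of one sum in the expression for $w$, and their members partition $X$. The words of these children were all held by one machine in one round. The leaves with nonempty members are the edges of the feasible set.

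We may replace the members at any pairwise unrelated nodes by other members of the same families. The result is again in the family of the output, so it is feasible.

The *trace* of a set on a leg is its intersection with that leg. A leg is *free* for $w$ if the members of $\mathcal F(w)$ have different traces on it.

**Claim 5.3.** Let $(w,X)$ be a node in the derivation of a full set $(i_1,\dots,i_q)$.

1. If $X$ contains exactly one end edge, on leg $j$, then $w$ and $j$ determine $i_j$.
2. The sum of $i_j$ over the free legs of $w$ is determined by $w$.
3. Two siblings have no free leg in common.

*Proof.* Let $Y$ be the rest of the feasible set, and let $t_j$ be its last position on leg $j$, or $0$ if it has none. Every member of $\mathcal F(w)$ completes $Y$ to a feasible set. So its trace on leg $j$ consists of the positions up to $t_j$ that $Y$ misses, followed by a possibly empty interval starting at $t_j+1$. In particular, the traces on each leg form a chain.

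(1) On every other leg, the interval of $X$ is empty, so $X$ has the smallest trace there. The cardinality of $X$ now determines its trace on leg $j$. The last position of this trace is $i_j$.

(2) On a free leg $j$, the largest trace has a nonempty interval. So the size of the trace of $Y$ equals the last position of that largest trace minus its size. This depends only on $w$. The total size of the traces of $X$ on the free legs also depends only on $w$, because all members have the same cardinality and agree on the other legs.

(3) Suppose that leg $j$ is free for both siblings. Choose members with the smallest traces on $j$ for both, and let $p$ be the resulting prefix length. Any larger trace of either sibling contains position $p+1$. Choosing larger traces for both would repeat that edge, which is impossible. ∎

*Proof of Theorem 2.* (a) Take $q=3$ and $\ell=\lfloor(n-1)/3\rfloor$. In the derivation of a full set, take a lowest node that contains at least two end edges. Two of its children contain exactly one end edge each. By Claim 5.3(1), their words and legs determine two of the $i_j$, and hence the third. These words lie on one machine in one round. Therefore $mR(3s)^2\ge\ell^2/3$.

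(b) Let $s\le n^{1-3\eta}$ for a constant $\eta>0$. Take $q=\lfloor n^\eta\rfloor$ and $\ell=\lfloor(n-1)/q\rfloor$. We may assume that $R\le\log n$. Put $t=\lceil q^{1/R}/2\rceil$.

The $q$ end edges of a full set are leaves of a tree of depth at most $R$. So some node has at least $q^{1/R}$ children that contain an end edge. Among them, either $t$ have a free leg or $t$ have none.

In the first case, Claim 5.3(2, 3) gives $t$ equations on sums of the $i_j$, with disjoint nonempty supports. In the second case, each of the $t$ families has a single member. Naming a leg on which it contains the end edge fixes $i_j$ for that leg, and these $t$ legs are distinct.

In either case, the system of equations is specified by a machine, a round, $t$ of its words, and a label from $\{0,\dots,q\}$ for each word. It has at most $\ell^{q-t}$ solutions in $\{1,\dots,\ell\}^q$. Counting full sets gives
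$$mR\left(\frac{s(q+1)}{\ell}\right)^{t}\ \ge\ \frac1{q\ell}\ \ge\ \frac1n .$$
Here $s(q+1)/\ell=O(n^{-\eta})$ and $mR\le n^{O(1)}$. Hence $t=O(1)$, and so $R=\Omega(\log q)=\Omega(\log n)$. ∎

## 6 Solving Monotone Problems

We show how to pass from the $N$-pieces of $B$ to its $N'$-pieces in $O(1)$ rounds. Throughout,
$$N'=\rho N,\qquad s\le N'\le\bar n,\qquad 2\le\rho\le s^{1/4},\qquad r=10\rho .$$

Fix an $N'$-piece $C$ that is not a critical vertex. It consists of at most $r$ $N$-pieces, which we simply call pieces. They form a rooted tree in which each piece has at most two children. For a piece $P$, let $C_P$ be the union of $P$ and the pieces below it in $C$. Each $C_P$ is a cluster.

A *choice* for $C_P$ assigns states to the tops of its pieces and to its hole. It also selects one finite entry $(k_j,F_j(k_j))$ from the resulting table $F_j$ of each piece. Its *size* is $\sum_jk_j$ and its *cost* is $\sum_jF_j(k_j)$.

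Then $F_{C_P}^\tau(k)$ is the least cost of a choice with boundary states $\tau$ and size $k$. A choice attaining it is *optimal*. The restriction of an optimal choice to $C_{P'}$, for a child $P'$ of $P$, is again optimal.

### 6.1 Evaluating Many Products at Once

We will attach polynomials in one variable $\zeta$ to the pieces and to the sets $C_P$. Each piece has *input polynomials* with coefficients in $\{0,1\}$. Each polynomial of $C_P$ is a sum of $n^{O(1)}$ products. A product consists of one input polynomial of $P$ and one polynomial of $C_{P'}$ for each child $P'$.

**Lemma 6.1.** Suppose that there are at most $H$ polynomials in all, where $rH=O(s)$. Suppose that their degrees are less than a power of two $M\le n^{O(1)}$. Suppose also that the defining sums can be generated from $O(H)$ words, in polynomial time and $O(rH)$ space. Then the coefficients of the polynomials of $C$ can be computed deterministically in $O(1)$ rounds and $O(rHM)$ total space.

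The idea is to evaluate the input polynomials at the $M$-th roots of unity, do all the products for one root on one machine, and interpolate. The proof, with its precision analysis, is in Appendix A.

### 6.2 The Merging Stage

**Lemma 6.2.** For a monotone problem, the tables of the $N'$-pieces can be computed from those of the $N$-pieces in $O(1)$ rounds on $O(\rho^8WnN'/s^2)$ machines.

*Proof.* Let $L=\lceil r^3N'/s\rceil$.

**Cells.** Write each finite entry $(k,F(k))$ of a table of a piece as
$$k=IL+x,\qquad F(k)=ULW+y,\qquad 0\le x<L,\quad 0\le y<LW .$$
Call $(I,U)$ its *cell* and $(x,y)$ its *offset*.

For a piece $P$, both $I$ and $U$ are at most $|P|/L$. If $P$ is a cluster, monotonicity implies that the cells of one table form a chain in the coordinatewise order. So the table has at most $2|P|/L+1$ nonempty cells. The table of a single vertex has at most two entries. In total, the tables of the pieces of $C$ have $O(N'/L+r)$ nonempty cells.

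The cell and the offset of a choice are the sums of those of its entries. A choice with cell $(I,U)$ has $0\le I,U\le N'/L$, and it satisfies
$$IL\le\text{size}<(I+r)L,\qquad ULW\le\text{cost}<(U+r)LW. \tag{1}$$

**Pruning.** We define *kept* choices bottom-up. A choice for $C_P$ is a *candidate* if its restriction to $C_{P'}$ is kept for each child $P'$. A candidate with cell $(I,U)$ is kept unless some candidate with the same boundary states has cell $(I+d,U-d)$ with $d\ge r$.

We claim that every optimal choice is kept. Its restrictions are optimal, so by induction it is a candidate. Let it have boundary states $\tau$, size $k$, cost $c$ and cell $(I,U)$. Suppose that it is discarded because of a choice of size $k'$ and cost $c'$. By (1),
$$k'\ge(I+r)L>k,\qquad c'<(U-d+r)LW\le ULW\le c .$$
Thus $F^\tau_{C_P}(k')\le c'<c=F^\tau_{C_P}(k)$, while $k'>k$. This contradicts the monotonicity of the cluster $C_P$, and the claim follows.

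Whether a candidate is kept depends only on its boundary states and its cell. For each $\tau$, at most $r$ cells are kept on each of the at most $2N'/L+1$ diagonals $I+U=\text{const}$.

**Polynomials.** For each nonempty cell of each table of a piece, take as input polynomial the sum of $\zeta^{x+rLy}$ over the entries in that cell. For each $C_P$, each $\tau$ and each kept cell, take the sum of $\zeta^{x+rLy}$ over the kept choices with that $\tau$ and that cell.

The latter polynomial is a sum of products of the form required in Section 6.1. The sum ranges over the states of the tops of the child pieces, and over all ways to write the cell as a nonempty cell of $P$ plus a kept cell of each $C_{P'}$.

The offset of a choice has $x<rL$ and $y<rLW$. So its exponent determines its offset and is less than $r^2L^2W$. We can therefore apply Lemma 6.1 with
$$M=O(r^2L^2W),\qquad H=O\big(r^2(N'/L+1)\big),\qquad rH=O(s+r^3)=O(s).$$

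A machine can generate the sums from the tree of pieces and the list of nonempty cells. At each piece it makes two passes over the combinations of cells. The first pass finds the largest $I$ for each $\tau$ and each diagonal. The second lists the combinations that land in kept cells.

**Reading the answer.** Each nonzero coefficient of a polynomial of $C$ gives the boundary states, size and cost of an actual choice. Every optimal choice appears, because the coefficients count choices and cannot cancel. Taking the least cost for each $(\tau,k)$ gives the tables of $C$.

**Space.** The piece $C$ uses $O(M)$ machines. Since $L\le2r^3N'/s$, we have $M=O(r^8W(N'/s)^2)$. The $O(n/N')$ pieces $C$ are handled in parallel, which gives the stated bound. ∎

### 6.3 Choosing the Layers

*Proof of Theorem 3.* Number $B$ by Lemma 4.1. Send each of the $O(n/s)$ $s$-pieces to a machine, and compute its tables by the sequential dynamic program. In postorder this needs $O(s)$ space, since the stored tables belong to disjoint sets.

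It remains to choose the layers between $s$ and $\bar n$. We choose them from the top, by specifying $\rho$ for each $N'>s$, and we evaluate them from the bottom.

(b) Let $\rho$ be the largest power of two that is at most $\min\{n^{\gamma/8},s^{1/4},N'/s\}$. There are $O(1)$ layers. By Lemma 6.2, each uses $O(Wn^\gamma(n/s)^2)$ machines.

(a) Let $h=\bar n/(WN')$. If $h<2^8$, take $\rho=2$ and use Lemma 5.1. There are $O(1+\log W)$ such layers, and each uses $O((n/s)^2)$ machines.

Otherwise, let $\rho$ be the largest power of two that is at most $\min\{h^{1/8},s^{1/4},N'/s\}$, and use Lemma 6.2. The number of machines is
$$O(hWnN'/s^2)=O((n/s)^2).$$
The minimum is attained by $N'/s$ at most once, and by $s^{1/4}$ only $O(1)$ times. When it is attained by $h^{1/8}$, we have $\rho\ge\max\{2,h^{1/8}/2\}\ge h^{1/16}$. The next layer then has $h\rho\ge h^{17/16}$ in place of $h$. This can happen only $O(\log\log n)$ times.

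Finally, $\rho\ge2$ always, so there are at most $\log_2(\bar n/s)$ layers in all. ∎

## 7 Approximation in Near-Linear Space

*Proof of Theorem 4.* Compute the tables of the $s$-pieces exactly, as above. Then use $g$ layers, each with ratio at most $\rho\le s^{1/4}$, and put $\epsilon'=\epsilon/(6g)$. We describe one layer for minimization, with the notation of Section 6. Choices now refer to the approximate tables of the pieces.

For each power of two $\theta$ from $1$ up to $O(nW)$, in parallel, let
$$u=\max\{1,\lfloor\epsilon'\theta/r\rfloor\}.$$
Discard the entries larger than $\theta$. Round each remaining entry up to a multiple $uy$ of $u$. Then $y=O(r/\epsilon')$.

Represent each table of a piece by the single polynomial $\sum\zeta^{k+(N'+1)y}$, summed over its remaining entries. For each $C_P$ and $\tau$, take the corresponding sum over all choices. Sizes never exceed $N'$, so an exponent determines the size and the rounded cost. Lemma 6.1 applies with $H=O(r)$ and $M=O(N'r^2/\epsilon')$. For each $(\tau,k)$, keep the least rounded cost found over all $\theta$.

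Let $V$ be the least cost of a choice for $(\tau,k)$. The value we keep is at least $V$. If $V=0$, then $\theta=1$ finds it. Otherwise take $\theta$ with $V\le\theta<2V$. No entry of the best choice is discarded. Rounding changes nothing if $u=1$, and otherwise adds at most $ru\le\epsilon'\theta\le2\epsilon'V$.

After $g$ layers the error factor is at most $(1+2\epsilon')^g\le1+\epsilon$. For maximization, round down and keep the largest value. The same argument gives the factor $(1-2\epsilon')^g\ge1/(1+\epsilon)$.

A layer has $O(n/N')$ pieces $C$ and $O(\log n)$ values of $\theta$. So its total space is $O(n\rho^4g\log n/\epsilon)$. Taking $\rho=\Theta(\min\{n^{\gamma/5},s^{1/4}\})$ gives $g=O(1)$ and the first bound. Taking $\rho=2$ gives the second. ∎

## 8 Concrete Examples: Minimum Bisection and $k$-Spanning Tree

Write $p(v)$ for the parent of $v$ in $T$. Consider a cluster $P$ of $B$ with top $v$ and hole $u$. Every vertex of $P$ has its $T$-parent in $P\cup\{p(v)\}$. The only vertex of $P$ that can have a $T$-child outside $P$ is $p(u)$. If $P$ has no hole, or if $v$ is the root, ignore $p(u)$ or $p(v)$ respectively.

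**Minimum bisection.** The task is to color $\lfloor n/2\rfloor$ vertices blue and the rest red, minimizing the weight of the edges between the two colors.

Let $z(x)=1$ mean that $x$ is blue, and let $\sigma(x)$ be the color of $p(x)$. The first child of $x$ must have state $z(x)$, and the next sibling of $x$ must have state $\sigma(x)$. A vertex $x$ other than the root pays the weight of its parent edge if $z(x)\ne\sigma(x)$. This is a finite-state problem, so Theorem 4 applies.

For Theorem 3, we also charge $3W$ for each blue vertex. All finite costs are then at most $4W$, and we show that the problem is monotone.

The boundary states of $P$ fix only the colors of $p(v)$ and $p(u)$. Take an optimal run whose size $k$ is not the least possible. The blue vertices of $P\setminus\{p(u)\}$ then induce a nonempty forest in $T$. One of them has at most one neighbor in this forest, and so it has at most three blue neighbors in all. Recoloring it red adds at most $3W$ to the cut and saves the charge of $3W$. Hence $F_P^\tau(k-1)\le F_P^\tau(k)$.

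**$k$-Spanning tree.** Let $z(x)=1$ mean that $x$ is selected. We use three states. Let $f$ be the first child of $x$ and $f'$ its next sibling.

- In state `none`, $x$ is not selected, and $f$ and $f'$ get `none`.
- In state `in`, which means that $p(x)$ is selected, $f'$ gets `in`. Either $x$ is selected, pays for its parent edge and gives $f$ the state `in`, or $x$ is not selected and gives $f$ the state `none`.
- In state `here`, either $x$ is selected, $f$ gets `in` and $f'$ gets `none`, or $x$ is not selected, one of $f,f'$ gets `here` and the other gets `none`.

Conditions on missing vertices are void, except that `here` cannot be passed to one. With the root in state `here`, the runs correspond to the nonempty connected vertex sets. So Theorem 4 applies to both the minimum and the maximum version. For Theorem 3, an edge of weight $w$ costs $w$ in the minimum version and $W-w$ in the maximum version.

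To check monotonicity, fix the boundary states of $P$, and let $S\subseteq P$ be the selected set. If $\sigma(v)$ is `none` or $\sigma(u)$ is `here`, then $S$ must be empty.

Otherwise $\sigma(u)$ only prescribes whether $p(u)$ is selected. The remaining condition is that $S\cup\{p(v)\}$ is a tree if $\sigma(v)$ is `in`, and that $S$ is a nonempty tree if $\sigma(v)$ is `here`. Unless $S$ has the least possible size, this tree has an edge and a leaf other than $p(v)$ and $p(u)$. Deleting that leaf keeps the boundary states and does not increase the cost.

**Corollary 8.1.** Theorems 3 and 4 apply to minimum bisection and to minimum and maximum $k$-spanning tree, for all $k$ at once. Moreover, on trees of maximum degree $\Delta$, minimum bisection can be solved exactly in $O(\log D)$ rounds with total space $O(\Delta Wn^{1+\gamma})$.

*Proof.* Only the last statement remains. Consider a preorder that visits the largest child last, and color its first $\lfloor n/2\rfloor$ vertices blue. Let $x$ be the last blue vertex. The upper end of a cut edge is either $x$ or an ancestor from which the path to $x$ leaves through a child that is not last. The subtree size at least halves at each such ancestor.

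So the optimum is at most $K=\Delta W(1+\log_2n)$. Apply Theorem 4 with $\gamma/2$ and $\epsilon=1/(K+1)$. The error is less than one, so the answer is exact. ∎

## A Omitted Proofs

### Proof of Lemma 6.1

We use complex fixed-point numbers of $O(r\log n)$ bits. Each occupies $O(r)=O(\sqrt s)$ words.

A Fourier transform of length $M$ on such numbers takes $O(1)$ rounds and linear total space (see also [15]). Indeed, the Cooley–Tukey factorization with radix $\Theta(\sqrt s)$ has $O(\log M/\log s)=O(1)$ stages. Each stage consists of a fixed permutation, multiplications by roots of unity, and transforms that fit on one machine.

First transform all input polynomials. Next, for each $M$-th root of unity, gather their values and the description of the sums on one machine. A root needs $O(rH)$ words, and several roots share a machine when they fit. The machine evaluates all the sums bottom-up. Finally, apply the inverse transform to the values of each polynomial of $C$, and round to the nearest integers. The total space is $O(rHM)$.

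It remains to bound the error. The transforms magnify errors by at most $n^{O(1)}$. Choose $\Lambda=n^{O(1)}$ larger than this factor and than $M$, and such that every sum has at most $\Lambda/16$ terms. Put $\eta=\Lambda^{-2r-2}$, and take enough bits that each rounding error is at most $\eta/\Lambda^2$. The values of the input polynomials then have modulus at most $\Lambda$ and error at most $\eta\Lambda$.

We claim that if $C_P$ has $t$ pieces, its values have modulus at most $\Lambda^{2t}$ and error at most $\eta\Lambda^{2t}$. By induction, each product has at most three factors, modulus at most $\Lambda^{2t-1}$, and error at most $8\eta\Lambda^{2t-1}$. Summing at most $\Lambda/16$ products proves the claim.

The values for $C$ therefore have error at most $\Lambda^{-2}$. With $O(r\log n)$ further bits for the roots of unity, the inverse transform gives every coefficient with error less than $1/2$. The coefficients are integers, so rounding recovers them exactly. ∎

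### Recovering a Solution

**Proposition A.1.** In Theorems 3 and 4, a run at least as good as any one specified entry of the output can be found with high probability. This takes the same number of rounds, up to a constant factor, and a polylogarithmic factor more machines.

*Proof.* Process the layers from the top. Each piece $C$ is given a target $(\tau,k)$ and must find an optimal choice for it. This choice gives the targets of its own pieces. In Theorem 4, optimality refers to the rounded tables for the value of $\theta$ that produced the entry.

For layers that use Lemma 5.1, store a minimizing split with every entry. An $s$-piece finds its run locally, by fixing one vertex at a time. It remains to treat the layers that use Lemma 6.1.

Encode a choice by $\lambda=O(r\log n)$ bits, listing the boundary states and the size for each piece. Give each bit position an independent uniform weight from $\{1,\dots,2\lambda\}$. The isolation lemma [19] states that any nonempty family of $\lambda$-bit strings then has a unique member of least weight with probability at least $1/2$. We apply it to the optimal choices for $(\tau,k)$.

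For each position $i$, define the *tag* of a choice to be twice its weight plus its $i$-th bit. A tag is a sum of contributions from the selected entries, and it is $O(\lambda^2)$. So it can be carried as one more digit of the exponent, which multiplies $M$ by $O(\lambda^2)$. Pruning is unchanged, and it keeps all optimal choices. If isolation succeeds, the parity of the least tag of an optimal choice is the $i$-th bit of the isolated choice.

Run all $\lambda$ positions in parallel, with $O(\log n)$ independent repetitions. Check each resulting choice against the tables, and use one that is optimal.

The space grows by a factor $\rho^3\operatorname{polylog}n$. To absorb $\rho^3$, replace $8$ by $11$ when choosing the layers in Section 6.3, and replace $\gamma/5$ by $\gamma/8$ in Section 7. ∎
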